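\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\ra}{\rightarrow}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}
\title{Profinite completions and the signature of surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the profinite completion of the fundamental group of a surface bundle over a surface, together with the closure of the fibre subgroup, determines the signature up to sign. Previously it was known to be determined modulo $8$. The fibre subgroup need not be specified if the bundle is K\"ahler, or if its monodromy fixes at most three independent cohomology classes of the fibre. For iterated surface bundles we recover the whole cobordism class. In contrast, we construct surface bundles of different positive signatures whose fundamental groups are residually nilpotent and have the same finite nilpotent quotients.
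\end{abstract}
\maketitle

\section{Introduction}
A closed aspherical manifold is determined up to homotopy by its fundamental group $\Gamma$, and one may ask which of its invariants can be read off from the finite quotients of $\Gamma$, that is, from the profinite completion $\widehat\Gamma$. The natural setting for this question is the class of \emph{good} groups in the sense of Serre: those for which $H^*(\widehat\Gamma;A)\ra H^*(\Gamma;A)$ is bijective for every finite module $A$.

Without goodness even the Euler characteristic is lost \cite{KKRS}. With it, the Betti numbers are clearly determined, and Hughes and Ng \cite{HN} recently went much further. They showed that smooth closed aspherical manifolds with good fundamental groups and isomorphic profinite completions are cobordant as unoriented manifolds, and that (for suitable orientations) their signatures agree modulo $8$ and their Pontryagin numbers modulo $3$. This leaves open whether the signature $\sigma$ itself is determined up to sign. The intersection form cannot decide the matter: the completion only provides it over the rings $\bZ_p$, and over each $\bZ_p$ the form $E_8$ is a sum of four hyperbolic planes.

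We study this problem for surface bundles, which have been a basic source of aspherical manifolds of non-zero signature since the work of Kodaira \cite{Ko} and Atiyah \cite{At}. Except in the phrase ``K\"ahler surface'', a \emph{surface} will be a closed connected oriented $2$-manifold of genus at least $2$. Bundles are smooth and oriented. Their fundamental groups are good, and an isomorphism of profinite completions is called \emph{fibred} if it carries the closure of the fibre subgroup onto the closure of the fibre subgroup.

\begin{thm}\label{thm:main}
Let $E\ra B$ and $E'\ra B'$ be surface bundles over surfaces, and let $\Phi:\widehat{\pi_1E}\ra\widehat{\pi_1E'}$ be an isomorphism. Assume that at least one of the following holds:
\begin{enumerate}
\item[(a)] $\Phi$ is fibred;
\item[(b)] $b_1(E)\leq b_1(B)+3$;
\item[(c)] $E$ is homotopy equivalent to a compact K\"ahler surface.
\end{enumerate}
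Then $\sigma(E')=\pm\sigma(E)$.
\end{thm}

Conditions (b) and (c) concern only one of the two bundles. Condition (b) holds whenever the monodromy invariants in the first rational cohomology of the fibre have dimension at most $3$, and (c) covers the examples of Kodaira and Atiyah. Case (a) extends to iterated bundles of any dimension, and there we recover the complex, hence also the oriented, cobordism class (Theorem \ref{thm:tower}).

For nilpotent quotients the answer is the opposite. Write $\Gamma^{(p)}$ for the pro-$p$ completion, and call $\Gamma$ \emph{$p$-good} if $H^*(\Gamma^{(p)};\bF_p)\ra H^*(\Gamma;\bF_p)$ is bijective.

\begin{thm}\label{thm:nil}
Let $N>1$ be square-free and let $D\geq1$. There are surface bundles over surfaces $E_1,\ldots,E_D$, all with the same base and the same fibre, such that:
\begin{enumerate}
\item $\sigma(E_d)=d\,\sigma(E_1)>0$;
\item $\pi_1E_d$ is residually $p$ and $p$-good for every prime $p$ dividing $N$;
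\item if $d$ is prime to $N$, then $(\pi_1E_d)^{(p)}\cong(\pi_1E_1)^{(p)}$ for every prime $p$.
\end{enumerate}
\end{thm}

We do not settle the signature problem for arbitrary aspherical manifolds with good fundamental group, and for surface bundles one configuration remains open; see \S\ref{remarks}.

Meyer's formula \cite{Me} expresses $\sigma(E)$ through the monodromy in $\Sp_{2g}(\bZ)$, but by a theorem of Deligne \cite{De} the finite quotients of that group see almost nothing of the relevant cohomology class. Those of the mapping class group see more, as Funar and Pitsch \cite{FP} showed with quantum representations. Our argument is more direct. The Euler class along the fibres is the self-intersection of the diagonal in $E\times_BE$, a classical description exploited for instance by Kawazumi and Morita \cite{KM}. This description survives profinite completion, up to a $p$-adic unit for each $p$. Hence the completion knows the power of every prime that divides the signature, and these powers determine its absolute value. The unit cannot be removed one prime at a time, and this is what leads to Theorem \ref{thm:nil}.

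In \S2 we collect facts on completions of surface groups and treat the Euler class. Theorem \ref{thm:main} is proved in \S3 and Theorem \ref{thm:nil} in \S4.

\section{Preliminaries}
\subsection{Completions of surface groups and their extensions}
Homomorphisms of profinite groups are continuous, and finite generation of such groups is meant topologically. We use the following known facts.

\begin{lem}\label{lem:facts}
Let $\Pi$ be the fundamental group of a surface.
\begin{enumerate}
\item $\Pi$ is good. For every prime $p$ it is residually $p$ and $p$-good, and $\Pi^{(p)}$ has trivial centre.
\item A finitely generated closed normal subgroup of $\widehat\Pi$ is trivial or open.
\item Let $1\ra K\ra\Gamma\ra Q\ra1$ be exact, with $K$ and $Q$ good and $K$ the fundamental group of a finite aspherical complex. Then $\Gamma$ is good and $1\ra\widehat K\ra\widehat\Gamma\ra\widehat Q\ra1$ is exact.
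\end{enumerate}
\end{lem}
\begin{proof}
The assertions in (1) are classical. For the centre and for (2) see \cite[\S1]{MT}, and for (3) see \cite[I, \S2.6]{Se}.
\end{proof}

Let $M$ be a closed oriented aspherical manifold with good fundamental group $\Gamma$. Then $H^*(M;\bZ_p)=\varprojlim_kH^*(\widehat\Gamma;\bZ/p^k)$ as rings. If $M'$ is another such manifold, a homomorphism $\Phi:\widehat{\pi_1M}\ra\widehat{\pi_1M'}$ therefore induces a ring homomorphism $\Phi^*$ on cohomology with coefficients in $\bZ_p$ or $\bQ_p$. This is functorial, and agrees with the usual pull-back when $\Phi$ comes from a continuous map $M\ra M'$. If $\Phi$ is an isomorphism, then $M$ and $M'$ have the same dimension and Betti numbers, and there is a unit $\deg_p\Phi\in\bZ_p^\times$ with
\begin{equation}\label{eq:degree}
\langle\Phi^*x,[M]\rangle=\deg_p\Phi\cdot\langle x,[M']\rangle
\end{equation}
for every class $x$ of top degree.

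\subsection{The Euler class along the fibres}
For a surface bundle $E\ra B$, let $e\in H^2(E;\bZ)$ be the Euler class of the tangent bundle along the fibres. It is rationally non-zero, since its value on a fibre is the Euler characteristic of that fibre.

\begin{lem}\label{lem:euler}
Let $E\ra B$ and $E'\ra B'$ be surface bundles over closed oriented aspherical manifolds with good fundamental groups, and let $\Phi:\widehat{\pi_1E}\ra\widehat{\pi_1E'}$ be a fibred isomorphism. For every prime $p$ there is a unit $\nu_p\in\bZ_p^\times$ such that $\Phi^*e'=\nu_p\,e$ in $H^2(E;\bQ_p)$.
\end{lem}
\begin{proof}
Write $\Gamma=\pi_1E$, $Q=\pi_1B$, and let $\Pi$ be the fibre subgroup. The manifold $W=E\times_BE$ is a surface bundle over $E$. So it is closed, oriented and aspherical, and $\pi_1W=\Gamma\times_Q\Gamma$ is good. The natural map
$$\widehat{\pi_1W}\ra\widehat\Gamma\times_{\widehat Q}\widehat\Gamma$$
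is an isomorphism, because by Lemma \ref{lem:facts}(3) it is a map of extensions of $\widehat\Gamma$ by $\widehat\Pi$. The same holds for $W'$.

As $\Phi$ is fibred, it induces an isomorphism $\widehat Q\ra\widehat{Q'}$, and so $\Phi\times\Phi$ restricts to an isomorphism $\Psi:\widehat{\pi_1W}\ra\widehat{\pi_1W'}$. Let $\Delta:E\ra W$ and $\Delta':E'\ra W'$ be the diagonals. On completions we have $\Psi\circ\Delta=\Delta'\circ\Phi$.

Let $u\in H^2(W;\bQ_p)$ be the Poincar\'e dual of the diagonal. It is characterized by
$$\langle u\cup x,[W]\rangle=\langle\Delta^*x,[E]\rangle\qquad\text{for all }x\in H^{\dim E}(W;\bQ_p).$$
The normal bundle of the diagonal is the tangent bundle along the fibres, so $\Delta^*u=e$. Define $u'$ likewise, and put $\lambda=\deg_p\Psi$ and $\mu=\deg_p\Phi$. For $x'\in H^{\dim E}(W';\bQ_p)$, formula \eqref{eq:degree} gives
\begin{align*}
\langle\Psi^*u'\cup\Psi^*x',[W]\rangle
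&=\lambda\,\langle\Delta'^*x',[E']\rangle
=\lambda\mu^{-1}\langle\Phi^*\Delta'^*x',[E]\rangle\\
&=\lambda\mu^{-1}\langle\Delta^*\Psi^*x',[E]\rangle
=\lambda\mu^{-1}\langle u\cup\Psi^*x',[W]\rangle.
\end{align*}
Since $\Psi^*$ is onto, Poincar\'e duality yields $\Psi^*u'=\lambda\mu^{-1}u$. Applying $\Delta^*$ proves the lemma, with $\nu_p=\lambda\mu^{-1}$.
\end{proof}

\section{Recovering the signature - proof of Theorem \ref{thm:main}}
\subsection{Towers of surface bundles}
A \emph{tower} is a sequence of surface bundles
$$M=M_n\ra M_{n-1}\ra\cdots\ra M_1\ra M_0=\text{point}.$$
Let $F_i$ be the fibre of $M_i\ra M_{i-1}$ and let $K_i$ be the kernel of $\pi_1M\ra\pi_1M_i$. By Lemma \ref{lem:facts} all these groups are good, the closure of $K_i$ in $\widehat{\pi_1M}$ is $\widehat{K_i}$, and $\widehat{K_{i-1}}/\widehat{K_i}=\widehat{\pi_1F_i}$. An isomorphism $\Phi:\widehat{\pi_1M}\ra\widehat{\pi_1M'}$ \emph{respects the towers} if $\Phi(\widehat{K_i})=\widehat{K_i'}$ for all $i$.

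The tangent bundle of $M$ is a sum $L_1\oplus\cdots\oplus L_n$ of oriented plane bundles, where $L_i$ is pulled back from the tangent bundle along $F_i$. Viewing the $L_i$ as complex line bundles, we obtain an orientation and an almost complex structure on $M$, with total Chern class $\prod_i(1+e_i)$, where $e_i=e(L_i)$.

\begin{thm}\label{thm:tower}
Let $M$ and $M'$ be towers, and suppose that an isomorphism $\Phi:\widehat{\pi_1M}\ra\widehat{\pi_1M'}$ respects them. After reversing the orientations of some of the fibres $F_i'$, we have
$$\langle e_1^{a_1}\cdots e_n^{a_n},[M]\rangle=\langle (e'_1)^{a_1}\cdots(e'_n)^{a_n},[M']\rangle$$
whenever $a_1+\cdots+a_n=n$. In particular $M$ and $M'$ are complex cobordant, and they have the same Pontryagin numbers and the same signature.
\end{thm}
\begin{proof}
Denote the two integers by $c_a$ and $c'_a$. For each $i$, $\Phi$ induces a fibred isomorphism for the bundles $M_i\ra M_{i-1}$ and $M'_i\ra M'_{i-1}$. By Lemma \ref{lem:euler} there are units $\nu_{i,p}\in\bZ_p^\times$ with $\Phi^*e_i'=\nu_{i,p}\,e_i$. Reversing the orientation of $F_i'$ changes the sign of $e'_i$ and leaves the other $e'_j$ unchanged. We may thus assume that $\nu_{i,3}\equiv1\pmod 3$ for all $i$. By \eqref{eq:degree},
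\begin{equation}\label{eq:numbers}
\deg_p\Phi\cdot c'_a=\nu_{1,p}^{a_1}\cdots\nu_{n,p}^{a_n}\cdot c_a\qquad\text{in }\bZ_p.
\end{equation}
So $c_a$ and $c'_a$ have the same $p$-adic valuation for every $p$, which means that $c'_a=\pm c_a$.

Suppose that $c_a\neq0$. Taking $p=3$ in \eqref{eq:numbers}, we see that the sign $c'_a/c_a$ is congruent to $(\deg_3\Phi)^{-1}$ modulo $3$. It is therefore independent of $a$. For $a=(1,\ldots,1)$ we have $c_a=\chi(M)=\chi(M')=c'_a$, and $\chi(M)=\prod_i\chi(F_i)\neq0$. Hence the sign is $+1$.

The Chern numbers of $M$ are universal integer combinations of the $c_a$, and they determine the complex cobordism class by the theorem of Milnor and Novikov (see \cite{St}).
\end{proof}

The case $n=2$ proves Theorem \ref{thm:main} under assumption (a). Under assumption (b) it follows from the next lemma, again with $n=2$.

\begin{lem}\label{lem:automatic}
Let $M$ be a tower with $b_1(K_{i-1})\leq b_1(F_i)+3$ for $1\leq i<n$. Then every isomorphism $\Phi$ from $\widehat{\pi_1M}$ to the completed fundamental group of a tower $M'$ respects the towers.
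\end{lem}
\begin{proof}
The towers have the same length, since $\dim M=\dim M'$. We identify the two completions by $\Phi$ and argue by induction. Let $1\leq i<n$, suppose that $\widehat{K_{i-1}}=\widehat{K'_{i-1}}=:G$, and let
$$q:G\ra\widehat{\pi_1F_i},\qquad q':G\ra\widehat{\pi_1F'_i}$$
be the projections. By Lemma \ref{lem:facts}(2), $q'(\widehat{K_i})$ is trivial or open. If it were open, no non-zero class in $q'^*H^1(F'_i;\bQ_p)$ would vanish on $\widehat{K_i}$. This space would then meet $q^*H^1(F_i;\bQ_p)$ trivially, and so
$$b_1(K_{i-1})\geq b_1(F_i)+b_1(F'_i)\geq b_1(F_i)+4,$$
contrary to the hypothesis. Hence $\widehat{K_i}\subseteq\widehat{K'_i}$. Now $q(\widehat{K'_i})$ is a finitely generated closed normal subgroup of $\widehat{\pi_1F_i}$ with infinite quotient $\widehat{\pi_1F'_i}$. It is trivial by Lemma \ref{lem:facts}(2), so $\widehat{K_i}=\widehat{K'_i}$.
\end{proof}

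\subsection{K\"ahler surfaces}
The following is a profinite form of the characterization of Kodaira fibrations by their fundamental group and Euler characteristic (compare \cite{Kot}). That fibrations of K\"ahler manifolds over curves can be recovered from the profinite completion is due to Hughes, Llosa Isenrich, Py, Stover and Vidussi \cite{HLPSV}. We give a direct argument, since $E'$ below need not be K\"ahler.

\begin{prop}\label{prop:kahler}
Let $X$ be a connected compact K\"ahler surface, $E'\ra B'$ a surface bundle over a surface, and $\Phi:\widehat{\pi_1X}\ra\widehat{\pi_1E'}$ an isomorphism. Then $\chi(X)\geq\chi(E')$. If equality holds, there is a holomorphic submersion $X\ra C$ which makes $X$ a surface bundle over a surface, and for which $\Phi$ is fibred.
\end{prop}
\begin{proof}
Let $g'$ and $h'$ be the genera of the fibre and the base of $E'$. Let $q:\widehat{\pi_1X}\ra\widehat{\pi_1B'}$ be the surjection induced by $\Phi$. Its kernel $K$ is the completion of a surface group of genus $g'$.

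Fix a prime $p$ and a field embedding $\bQ_p\subset\bC$. Pulling back a Lagrangian subspace of $H^1(B';\bQ_p)$ by $q$, we get a subspace $L\subseteq H^1(X;\bQ_p)$ of dimension $h'\geq2$. The cup product vanishes on $L$, because it already vanishes in the cohomology of $\widehat{\pi_1B'}$. By Catanese's isotropic subspace theorem \cite{Ca1}, there is a holomorphic surjection $f:X\ra C$ with connected fibres onto a curve of genus at least $h'$, such that $L\subseteq f^*H^1(C;\bQ_p)$.

Consider the surjection $\widehat f:\widehat{\pi_1X}\ra\widehat{\pi_1C}$. A non-zero element of $L$ defines a non-zero homomorphism $\widehat{\pi_1C}\ra\bQ_p$ that vanishes on $\widehat f(K)$. So $\widehat f(K)$ is not open, and it is trivial by Lemma \ref{lem:facts}(2). Thus $\widehat f$ factors through a surjection $\widehat{\pi_1B'}\ra\widehat{\pi_1C}$. Comparing abelianizations, we find that $C$ has genus exactly $h'$. Finitely generated profinite groups are Hopfian, so this surjection is an isomorphism and $K=\ker\widehat f$.

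Let $X_t$ be a smooth fibre of $f$, of genus $g$. There is an exact sequence
$$\pi_1X_t\ra\pi_1X\ra O\ra1,$$
where $O$ is the orbifold fundamental group of $C$, with cone points recording the multiple fibres \cite{Ca2}. It is a cocompact Fuchsian group. The kernel of $\widehat O\ra\widehat{\pi_1C}$ is the image of $K$, so it is finitely generated, normal and of infinite index. Lemma \ref{lem:facts}(2), applied to a surface subgroup of finite index in $O$, shows that this kernel is finite. As $O$ is residually finite and has no non-trivial finite normal subgroup, $O=\pi_1C$. Profinite completion is right exact, so the image of $\pi_1X_t$ is dense in $K$. In particular $g\geq g'$.

Finally, by \cite[III, \S11]{BHPV},
$$\chi(X)=(2g-2)(2h'-2)+\sum_{s\in C}\bigl(\chi(X_s)-\chi(X_t)\bigr),$$
where every summand is non-negative and, as $g\geq2$, vanishes only if the fibre $X_s$ is smooth and reduced. Since $\chi(E')=(2g'-2)(2h'-2)$, both assertions follow.
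\end{proof}

Now assume (c), and let $X$ be a K\"ahler surface homotopy equivalent to $E$. Goodness gives $\chi(X)=\chi(E)=\chi(E')$. By Proposition \ref{prop:kahler}, $\Phi$ is fibred for some bundle structure on $X$, and case (a) yields $|\sigma(E')|=|\sigma(X)|=|\sigma(E)|$. The proof of Theorem \ref{thm:main} is complete.

\begin{cor}
Let $X'$ be a Kodaira fibration, and let $X$ be a compact K\"ahler surface with $\widehat{\pi_1X}\cong\widehat{\pi_1X'}$ and $\chi(X)=\chi(X')$. Then $X$ and $X'$ have the same Chern numbers and the same Hodge numbers.
\end{cor}
\begin{proof}
By Proposition \ref{prop:kahler}, $X$ is the total space of a holomorphic submersion onto a curve, and $|\sigma(X)|=|\sigma(X')|$. For such a submersion $3\sigma$ is the self-intersection of the relative canonical class, which is non-negative by Arakelov's theorem. So the signatures are equal. The Chern and Hodge numbers of a K\"ahler surface are determined by $b_1$, $\chi$ and $\sigma$.
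\end{proof}

\section{Nilpotent quotients do not suffice - proof of Theorem \ref{thm:nil}}
Let $\Pi_h$ be the fundamental group of the surface $\Sigma_h$ of genus $h$, with its standard $2h$ generators. For $h\geq k$, the \emph{pinch map} $\Pi_h\ra\Pi_k$ sends the first $2k$ generators to the standard generators and the others to $1$. The next lemma is proved by the method of successive approximation used to classify Demushkin groups \cite{La}.

\begin{lem}\label{lem:pinch}
Let $f:\Pi_h\ra\Pi_k$ be a surjection whose degree $d$ is prime to $p$. There is an automorphism $\alpha$ of $\Pi_h^{(p)}$ such that $f^{(p)}\circ\alpha$ is the pro-$p$ completion of the pinch map.
\end{lem}
\begin{proof}
Let $\cF$ be the free pro-$p$ group on the generators of $\Pi_h$, let $r\in\cF$ be the surface relator, and let $\varphi:\cF\ra\Pi_k^{(p)}$ be induced by $f$. All subgroups below are closed, $\gamma_j$ is the lower central series of $\cF$, and $[a,b]=a^{-1}b^{-1}ab$. Put
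$$R_1=\ker\varphi,\qquad R_{j+1}=[R_j,\cF].$$
Then $R_j\subseteq\gamma_j$, and $[R_j,\gamma_2]\subseteq R_{j+2}$ by the three subgroups lemma.

Call a basis $x_1,\ldots,x_{2k},y_1,\ldots,y_{2h-2k}$ of $\cF$ \emph{adapted} if $\varphi$ sends the $x_i$ to the standard generators and the $y_j$ to $1$. Adapted bases exist: lifts $x_i$ of the standard generators are independent modulo the Frattini subgroup, so they extend to a basis, and the remaining elements can be corrected by elements of the subgroup generated by the $x_i$. For an adapted basis put
$$w_0=\prod_i[x_{2i-1},x_{2i}],\qquad w=w_0\prod_j[y_{2j-1},y_{2j}].$$
The element $s=r^{1/d}$ generates the same closed subgroup as $r$. It suffices to find an adapted basis for which $w$ is conjugate to $s$. Indeed, the automorphism of $\cF$ taking the standard basis to this one then preserves the normal closure of $r$, and it induces the required $\alpha$.

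\emph{Step 1: we may assume that $s\equiv w$ modulo $\gamma_3$.} Let $H=\cF/\gamma_2$ and let $Y\subseteq H$ be the span of the $y_j$. The class $\omega$ of $s$ in $\gamma_2/\gamma_3=\Lambda^2H$ is unimodular. Since $f$ has degree $d$, the image of $\omega$ in $\Lambda^2(H/Y)$ is $\sum_ix_{2i-1}\wedge x_{2i}$. Thus
$$\omega=\sum_{i=1}^kx_{2i-1}\wedge x_{2i}+\sum_{i=1}^{2k}x_i\wedge\eta_i+\omega_1,\qquad\eta_i\in Y,\quad\omega_1\in\Lambda^2Y.$$
Replacing $x_{2i-1}$ by $x_{2i-1}-\eta_{2i}$ and $x_{2i}$ by $x_{2i}+\eta_{2i-1}$ removes the middle sum. The new $\omega_1$ is then unimodular on $Y$, and we bring it to standard form by changing the basis of $Y$. Both changes lift to changes of adapted basis.

\emph{Step 2: after conjugating $s$, we have $s\equiv w$ modulo $R_3$.} The group $R_1$ is normally generated by $w_0$ and the $y_j$, and it contains $s$ and $w$. Hence, modulo $R_3$,
$$w^{-1}s\equiv\prod_jy_j^{t_j}\cdot w_0^{\,t}\cdot\prod_{j<l}[y_j,y_l]^{b_{jl}}\cdot\prod_{j,i}[y_j,x_i]^{c_{ji}}\cdot[w_0,v]$$
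for some exponents in $\bZ_p$ and some $v\in\cF$. Both $w^{-1}s$ and $[w_0,v]$ lie in $\gamma_3$. Reducing modulo $\gamma_2$ and then modulo $\gamma_3$, we see that all the exponents vanish. As $w\equiv w_0$ modulo $R_2$, it follows that
$$s\equiv w[w_0,v]\equiv w[w,v]=v^{-1}wv\pmod{R_3}.$$
We replace $s$ by $vsv^{-1}$.

\emph{Step 3: approximation.} Write the adapted basis as $z_1,\ldots,z_{2h}$, and suppose that $s\equiv w$ modulo $R_{j+1}$ for some $j\geq2$. The commutator induces a bilinear map $R_j/R_{j+1}\times H\ra R_{j+1}/R_{j+2}$ whose image generates the target. So there are $n_1,\ldots,n_{2h}\in R_j$ with
$$w^{-1}s\equiv\prod_i[n_{2i-1},z_{2i}]\,[z_{2i-1},n_{2i}]\pmod{R_{j+2}}.$$
Since $R_j\subseteq\gamma_2\cap R_1$, the elements $z_in_i$ again form an adapted basis. For $n,n'\in R_j$ the inclusion $[R_j,\gamma_2]\subseteq R_{j+2}$ gives
$$[zn,z'n']\equiv[z,z']\,[n,z']\,[z,n']\pmod{R_{j+2}},$$
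and the last two factors are central modulo $R_{j+2}$. Hence the word $w$ of the new basis is congruent to $s$ modulo $R_{j+2}$. The bases obtained in this way converge, because $R_j\subseteq\gamma_j$. Their limit is an adapted basis with $w=s$.
\end{proof}

We now construct the bundles. Recall that bundles with fibre $F=\Sigma_g$ are classified by their monodromy in the mapping class group $\Mod_g$. Start with a bundle over a surface which has positive signature \cite{Ko,At}. Add handles to the base, and on each of them send one generator to an element of a fixed finite generating set of $\Mod_g$ and the other to $1$, so that the monodromy becomes surjective. This does not change the image of the fundamental class in $H_2(\Mod_g)$, so it does not change the signature. Next pass to the finite cover of the base defined by the action on $H_1(F;\bZ/N)$. We obtain a bundle $E\ra\Sigma_k$ with $\sigma(E)>0$, whose monodromy group is exactly the kernel of the action of $\Mod_g$ on $H_1(F;\bZ/N)$.

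Put $h=Dk$ and divide the generators of $\Pi_h$ into $D$ consecutive blocks of size $2k$. For $1\leq d\leq D$, let $f_d:\Pi_h\ra\Pi_k$ send each of the first $d$ blocks to the standard generators, and the other blocks to $1$. This is a surjection of degree $d$, and $f_1$ is the pinch map. Let $E_d\ra\Sigma_h$ be the pull-back of $E$ along $f_d$, and put $\Gamma_d=\pi_1E_d$.

The map $E_d\ra E$ has degree $d$ and preserves the Euler class $e$ along the fibres. By the signature theorem $3\sigma=\langle e^2,[E]\rangle$, and likewise for $E_d$. So $\sigma(E_d)=d\,\sigma(E)$, which proves (1).

Let $p$ divide $N$. The elements of $\Out(\Pi_g^{(p)})$ that act trivially on $H_1(F;\bF_p)$ form a pro-$p$ group. The monodromy of $E$ therefore extends to a homomorphism $\rho:\Pi_k^{(p)}\ra\Out(\Pi_g^{(p)})$. Using $\rho\circ f_d^{(p)}$, form the fibre product
$$G_d=\Pi_h^{(p)}\times_{\Out(\Pi_g^{(p)})}\Aut(\Pi_g^{(p)}).$$
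As $\Pi_g^{(p)}$ has trivial centre, $G_d$ is an extension of $\Pi_h^{(p)}$ by $\Pi_g^{(p)}$. The natural homomorphism $\Gamma_d^{(p)}\ra G_d$ maps the exact sequence
$$\Pi_g^{(p)}\ra\Gamma_d^{(p)}\ra\Pi_h^{(p)}\ra1$$
to this extension, and it is the identity on the outer terms. Hence it is an isomorphism. Since $\Pi_g$ and $\Pi_h$ are residually $p$, the group $\Gamma_d$ embeds in $G_d$. Since they are $p$-good and $\Pi_h$ acts trivially on $H^*(F;\bF_p)$, comparison of the Hochschild--Serre spectral sequences shows that $\Gamma_d$ is $p$-good. This proves (2). If $d$ is prime to $N$, Lemma \ref{lem:pinch} provides $\alpha$ with $f_d^{(p)}\circ\alpha=f_1^{(p)}$, and then $\alpha\times\mathrm{id}$ is an isomorphism $G_1\ra G_d$.

It remains to prove (3) for primes $p$ not dividing $N$. The monodromy group of $E_d$ contains the $N$-th power of every Dehn twist, so its coinvariants in $H_1(F;\bZ)$ are annihilated by $N$. Let $P$ be a finite $p$-quotient of $\Gamma_d$ and let $A\subseteq P$ be the image of the fibre subgroup. Then $A/[A,P]$ is a $p$-group and a quotient of these coinvariants, so it is trivial. As $P$ is nilpotent, $A$ is trivial. Thus $\Gamma_d^{(p)}=\Pi_h^{(p)}$ for every $d$, and Theorem \ref{thm:nil} is proved.

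\subsection{Remarks}\label{remarks}
The isomorphisms $G_1\ra G_d$ above are the identity on the fibre subgroup. So the units in \eqref{eq:numbers} reflect a real ambiguity at each single prime, and it was essential in the proof of Theorem \ref{thm:tower} to have that equation for all primes.

The proof of Lemma \ref{lem:automatic} shows what is left of the problem for surface bundles over surfaces. If $\widehat{\pi_1E}\cong\widehat{\pi_1E'}$ and $|\sigma(E)|\neq|\sigma(E')|$, then neither manifold is homotopy equivalent to a K\"ahler surface, and the completed fibre subgroup of each has open image in the completed base group of the other. The common completion then carries two independent fibrations, and the one coming from $E'$ is not induced by any bundle structure on $E$. We do not know whether this can happen.

\end{document}
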